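\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The index of the critical M\"obius band]{An elementary computation of the index of the critical M\"obius band in $\mathbb B^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Medvedev's theorem that the critical M\"obius band in $\mathbb B^4$ has Morse index 5. The five area-decreasing directions come from affine vector fields, which are read off from the quadrics containing the boundary curve. The matching upper bound needs only a Fourier series and one scalar Dirichlet problem. The argument also shows that the nullity equals 5.
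\end{abstract}

\maketitle

\section{Introduction}

A \textit{free boundary minimal surface} in the Euclidean ball $\mathbb B^n$ is a critical point of the area among surfaces whose boundary is allowed to slide along $\partial\mathbb B^n$. Its \textit{(Morse) index} counts the independent normal directions in which the second variation of the area is negative.

Exact values of the index are known in few cases. The critical catenoid in $\mathbb B^3$ has index 4 by the work of Devyver~\cite{Dev}, Smith and Zhou~\cite{SZ} and Tran~\cite{Tran20}. Recently, Karpukhin and Schulz~\cite{KS} and Tran~\cite{Tran26} found the index of an infinite family of surfaces in $\mathbb B^3$ with prismatic symmetry. In higher codimension the basic example is \textit{the critical M\"obius band} in $\mathbb B^4$ of Fraser and Schoen~\cite{FS}. This paper gives a new proof of the following result.

\begin{theorem}[Medvedev~\cite{Med}]\label{main}
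The critical M\"obius band in $\mathbb B^4$ has index 5.
\end{theorem}

In~\cite{Med} the two inequalities are proved by unrelated methods. For the lower bound, four directions are the normal parts of constant vectors, whose second variation was computed in~\cite[Theorem 3.1]{FS}. The fifth is built from the quartic Hopf differential, following Kusner and Wang~\cite{KW}. One has to apply the Jacobi operator to it and to compute its pairing with the other four. The upper bound compares the index with the energy index. It uses the Fredholm theory of a Cauchy--Riemann boundary problem and the description of the cokernel by holomorphic quadratic differentials.

Our strategy is to get both inequalities from a single formula: the second variation of the area is that of the energy minus a sum of squares (Lemma~\ref{area}). The main observation concerns the lower bound. The second variation of the energy annihilates all linear vector fields. Hence on an affine field $v+Ax$ it sees only the constant $v$, and it is negative if $v\neq0$. Such a field is tangent to the sphere along the boundary curve exactly when the quadric $x\cdot(v+Ax)=0$ contains this curve. After rescaling, the curve is $(z,w)=(\sqrt2e^{i\theta},2e^{2i\theta})\in\mathbb C^2$, so it satisfies
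\begin{equation}\label{quadrics}
\bar zw=2z,\qquad w=z^2,\qquad |w|^2=2|z|^2.
\end{equation}
These five real equations give the five negative directions. The Jacobi operator, the Hopf differential and the formula of Fraser and Schoen are not needed, and there are no cross terms to compute.

With a few more lines the proof also gives the nullity.

\begin{corollary}\label{nullity}
The kernel of the second variation of the area of the critical M\"obius band consists of the normal parts of the infinitesimal rotations of $\mathbb R^4$. Its dimension is 5.
\end{corollary}

\subsection{Discussion}
The formula in Lemma~\ref{area} is due to Ejiri and Micallef~\cite{EM} for closed surfaces. So is the idea of making a normal variation conformal by adding a tangent field. Free boundary versions were developed by Fraser and Schoen~\cite[Propositions 6.5 and 7.3]{FS} and by Lima~\cite{Lima}. A Riemannian treatment which covers non-orientable surfaces is given in~\cite{KS}. Lemma~\ref{steklov} expresses the fact, proved in~\cite[Section 7]{FS}, that the band is embedded by first Steklov eigenfunctions. The count $5=4+1$ in our upper bound is the one in~\cite{Med}, which adapts an argument of Karpukhin~\cite{Kar}. For the use of the equality case to find the nullity, compare~\cite{Tran26}.

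Thus the upper bound follows a known plan, and our simplification is in how it is carried out. We replace the Cauchy--Riemann problem by Poisson's equation, so that the only obstruction is the period of a closed 1-form. No Fredholm alternative or moduli space appears. The lower bound by quadrics is, as far as we know, new. None of the results just mentioned is used without proof.

\subsection{Plan of the paper}
We fix the notation in Section~\ref{notation}. Section~\ref{prelim} treats the second variations of the energy and of the area. In Section~\ref{aux} we construct the tangent correction. Theorem~\ref{main} is proved in Section~\ref{proof} and Corollary~\ref{nullity} in Subsection~\ref{nul}.

\section{Notation and definitions}\label{notation}

The index and the nullity are invariant under homotheties, and we work in the ball of radius $\sqrt6$. All functions and fields are smooth up to the boundary.

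\begin{itemize}
\item We identify $\mathbb R^4$ with $\mathbb C^2$, so that $(z,w)\cdot(z',w')=\re(z\bar z'+w\bar w')$.

\item $T$ is the positive solution of $\coth T=2\tanh 2T$. The double angle formula gives $\tanh^2T=1/3$. Hence $\sinh T=1/\sqrt2$, $\cosh2T=2$ and
\[
\coth T=2\tanh2T=\sqrt3.
\]

\item $C=[-T,T]\times\mathbb R/2\pi\mathbb Z$ and $\Sigma=C/\iota$, where $\iota(t,\theta)=(-t,\theta+\pi)$. A function $f$ on $C$ is \textit{even} if $f\circ\iota=f$ and \textit{odd} if $f\circ\iota=-f$. Functions on $\Sigma$ are the even functions on $C$. The derivative $\partial_t$ changes the parity and $\partial_\theta$ preserves it. Integrals are taken in the flat metric:
\[
\int_\Sigma f=\int_0^T\!\!\int_0^{2\pi}f\,d\theta\,dt,\qquad \int_{\partial\Sigma}f=\int_0^{2\pi}f(T,\theta)\,d\theta.
\]

\item The critical M\"obius band is given by
\[
u=(z,w)=(2\sinh t\,e^{i\theta},\ \cosh2t\,e^{2i\theta})\colon\Sigma\to\mathbb R^4.
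\]
This map is harmonic and conformal:
\[
u_{tt}+u_{\theta\theta}=0,\quad u_t\cdot u_\theta=0,\quad |u_t|^2=|u_\theta|^2=\lambda:=4(\cosh^2t+\sinh^22t).
\]
For $t=T$ one has $u=(\sqrt2e^{i\theta},2e^{2i\theta})$, $|u|=\sqrt6$ and $u_t=\sqrt3\,u$.

\item A \textit{field} is a map $Y\colon\Sigma\to\mathbb R^4$. Its tangent and normal parts are $Y^\top$ and $Y^\perp$, and $\Gamma(N\Sigma)$ is the space of normal fields. A field is \textit{admissible} if $Y\cdot u=0$ on $\partial\Sigma$. Normal fields are admissible, since $u$ is parallel to $u_t$ on $\partial\Sigma$.

\item The second variation of the area on $\Gamma(N\Sigma)$ is the usual form
\[
S(\xi,\xi)=\int\big(|\nabla^\perp\xi|^2-|\xi\cdot B|^2\big)\,dv_g-\frac1{\sqrt6}\oint|\xi|^2\,ds_g,
\]
where $g$ is the induced metric and $B$ is the second fundamental form. In our coordinates it reads
\begin{equation}\label{S}
S(\xi,\xi)=\int_\Sigma\Big(|(\xi_t)^\perp|^2+|(\xi_\theta)^\perp|^2-\frac{2K}{\lambda}\Big)-\sqrt3\int_{\partial\Sigma}|\xi|^2,
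\end{equation}
where $K=(\xi\cdot u_{tt})^2+(\xi\cdot u_{t\theta})^2$.

\item $\Ind(\Sigma)$ is the largest dimension of a subspace of $\Gamma(N\Sigma)$ on which $S$ is negative definite. $\Nul(\Sigma)$ is the dimension of the kernel of the bilinear form $S$.

\item For arbitrary fields $X,Y$ we put
\begin{gather*}
S_E(X,Y)=\int_\Sigma(X_t\cdot Y_t+X_\theta\cdot Y_\theta)-\sqrt3\int_{\partial\Sigma}X\cdot Y,\\
p(Y)=Y_t\cdot u_t-Y_\theta\cdot u_\theta,\qquad q(Y)=Y_t\cdot u_\theta+Y_\theta\cdot u_t.
\end{gather*}
The function $p(Y)$ is even and $q(Y)$ is odd.
\end{itemize}

\section{Preliminaries}\label{prelim}

\begin{lemma}\label{steklov}
Let $Y$ be a field.
\begin{enumerate}
\item[(i)] $S_E(Au,Y)=0$ for every real $4\times4$ matrix $A$.
\item[(ii)] If $\int_{\partial\Sigma}Y=0$, then $S_E(Y,Y)\geqslant0$. Equality implies that $Y=Au$ for some real matrix $A$.
\end{enumerate}
\end{lemma}

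\begin{proof}
Item (i) is Green's formula, since $Au$ is harmonic and $(Au)_t=\sqrt3Au$ for $t=T$.

For (ii), let $f=\sum_kf_k(t)e^{ik\theta}$ be one of the four real components of $Y$. By Parseval's identity its contribution to $S_E(Y,Y)$ is $2\pi\sum_kI_k$, where
\[
I_k=\int_0^T\big(|f_k'|^2+k^2|f_k|^2\big)dt-\sqrt3\,|f_k(T)|^2.
\]
By assumption $f_0(T)=0$, so $I_0\geqslant0$. Let $k\neq0$. Put $m=1$, $\rho=\coth t$ if $k$ is odd, and $m=2$, $\rho=2\tanh2t$ if $k$ is even. In both cases $\rho'=m^2-\rho^2$, whence
\[
|f_k'|^2+m^2|f_k|^2=|f_k'-\rho f_k|^2+(\rho|f_k|^2)'.
\]
Moreover, $\rho(T)=\sqrt3$ and $\rho|f_k|^2\to0$ as $t\to0$. For odd $k$ the latter holds because $f_k(-t)=(-1)^kf_k(t)$, so that $f_k(0)=0$. Therefore
\[
I_k=\int_0^T\big(|f_k'-\rho f_k|^2+(k^2-m^2)|f_k|^2\big)dt\geqslant0.
\]
If all $I_k$ vanish, then $f_{\pm1}$ are multiples of $\sinh t$, $f_{\pm2}$ are multiples of $\cosh2t$, and the other $f_k$ are zero. So $f$ is a linear combination of the components of $u$.
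\end{proof}

\begin{lemma}\label{area}
For every admissible field $Y$ one has
\begin{equation}\label{key}
S(Y^\perp,Y^\perp)=S_E(Y,Y)-\int_\Sigma\frac{p(Y)^2+q(Y)^2}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the right-hand side by $R(Y)$. For a normal field $\xi$, differentiating $\xi\cdot u_t=\xi\cdot u_\theta=0$ gives
\[
|(\xi_t)^\top|^2+|(\xi_\theta)^\top|^2=2K/\lambda,\qquad p(\xi)^2+q(\xi)^2=4K.
\]
Hence $R(\xi)=S(\xi,\xi)$ by~\eqref{S}. It remains to show that $R(Y)=R(Y^\perp)$.

Let $\Phi_\varepsilon=u+\varepsilon Y+\frac12\varepsilon^2Z+O(\varepsilon^3)$ be any smooth family of maps $\Sigma\to\mathbb R^4$ with $|\Phi_\varepsilon|=\sqrt6$ on $\partial\Sigma$. Then $u\cdot Z=-|Y|^2$ on $\partial\Sigma$. Let $g_{ij}$ be the metric induced by $\Phi_\varepsilon$ and $e=\frac12(g_{11}+g_{22})=\lambda+O(\varepsilon)$. Up to $O(\varepsilon^2)$ we have $\frac12(g_{11}-g_{22})=\varepsilon p(Y)$ and $g_{12}=\varepsilon q(Y)$. Thus
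\[
\sqrt{\det g_{ij}}=\sqrt{e^2-\tfrac14(g_{11}-g_{22})^2-g_{12}^2}=e-\varepsilon^2\,\frac{p(Y)^2+q(Y)^2}{2\lambda}+O(\varepsilon^3).
\]
Since $S_E(u,Z)=0$, the second derivative of $\int_\Sigma e$ at $\varepsilon=0$ equals
\[
\int_\Sigma\big(|Y_t|^2+|Y_\theta|^2\big)+\sqrt3\int_{\partial\Sigma}u\cdot Z=S_E(Y,Y).
\]
So the second derivative of $\Area(\Phi_\varepsilon)$ at $\varepsilon=0$ is $R(Y)$ for every such family with velocity $Y$.

Now take $\Phi_\varepsilon=(u+\varepsilon Y^\perp)/\sqrt{1+\varepsilon^2|Y^\perp|^2/6}$, which is such a family with velocity $Y^\perp$. The field $Y^\top$ is admissible, hence tangent to $\partial\Sigma$, and it generates diffeomorphisms $\varphi_\varepsilon$ of $\Sigma$. The family $\Phi_\varepsilon\circ\varphi_\varepsilon$ has velocity $Y$ and the same area as $\Phi_\varepsilon$. Therefore $R(Y)=R(Y^\perp)$.
\end{proof}

\section{An auxiliary lemma}\label{aux}

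We use one classical fact: for every smooth $F$ on $C$, the problem $a_{tt}+a_{\theta\theta}=F$, $a|_{\partial C}=0$ has a unique smooth solution. (Apply~\cite[Theorems 6.14 and 6.19]{GT} to a planar annulus conformal to $C$.)

\begin{lemma}\label{gauge}
To each $\xi\in\Gamma(N\Sigma)$ one can assign an admissible field $Y_\xi$ and a real number $s(\xi)$, both linear in $\xi$, such that
\[
Y_\xi^\perp=\xi,\qquad p(Y_\xi)=s(\xi)\lambda,\qquad q(Y_\xi)=0.
\]
\end{lemma}

\begin{proof}
We look for $Y_\xi=\xi+au_t+bu_\theta$ with $a$ odd, $b$ even and $a|_{\partial C}=0$. Any such expression is an admissible field with normal part $\xi$. Since $u$ is conformal,
\begin{equation}\label{CR}
p(au_t+bu_\theta)=\lambda(a_t-b_\theta),\qquad q(au_t+bu_\theta)=\lambda(a_\theta+b_t).
\end{equation}
Put $P=p(\xi)/\lambda$ and $Q=q(\xi)/\lambda$. The two required equations then read
\[
db=\omega-s\,d\theta,\qquad\text{where}\quad\omega=(a_t+P)\,d\theta-(a_\theta+Q)\,dt.
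\]
Let $a$ solve $a_{tt}+a_{\theta\theta}=-P_t-Q_\theta$ with $a|_{\partial C}=0$. This equation says that $\omega$ is closed. Its right-hand side is odd, so $a$ is odd by uniqueness, and hence $\iota^*\omega=\omega$.

Let $2\pi s$ be the integral of $\omega$ over the circle $t=0$. Then $\omega-s\,d\theta$ is exact on $C$, and we let $b$ be its primitive with mean zero. The function $b\circ\iota$ has the same differential and the same mean, so $b$ is even. Clearly $a$, $s$ and $b$ are linear in $\xi$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\noindent\textbf{The lower bound.} For $(\alpha,\beta,c)\in\mathbb C\times\mathbb C\times\mathbb R$ consider the field
\[
Y=(2\alpha,\beta)+(2cz-\bar\alpha w-\beta\bar z,\ -cw).
\]
It has the form $v+Au$, where $v=(2\alpha,\beta)$ is constant and $A$ is a real matrix. It is admissible, because
\[
Y\cdot u=\re\big(\bar\alpha(2z-\bar zw)+\bar\beta(w-z^2)\big)+c\,(2|z|^2-|w|^2)
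\]
vanishes on $\partial\Sigma$ by~\eqref{quadrics}. By Lemma~\ref{steklov}(i), $S_E(Y,Y)=S_E(v,v)$. So~\eqref{key} becomes
\[
S(Y^\perp,Y^\perp)=-2\sqrt3\,\pi|v|^2-\int_\Sigma\frac{p(Y)^2+q(Y)^2}{\lambda}.
\]
This is negative if $v\neq0$. If $v=0$, then $Y=c\,(2z,-w)$ and
\begin{equation}\label{twelve}
p(Y)=2c\,(|z_t|^2-|z_\theta|^2)-c\,(|w_t|^2-|w_\theta|^2)=8c+4c=12c.
\end{equation}
Hence $S(Y^\perp,Y^\perp)<0$, and in particular $Y^\perp\neq0$, whenever $(\alpha,\beta,c)\neq0$. The fields $Y^\perp$ thus form a 5-dimensional space $V$ on which $S$ is negative definite, and $\Ind(\Sigma)\geqslant5$.

\medskip

\noindent\textbf{The upper bound.} The subspace
\[
W=\Big\{\xi\in\Gamma(N\Sigma)\ :\ s(\xi)=0,\ \int_{\partial\Sigma}Y_\xi=0\Big\}
\]
is defined by $1+4$ linear conditions. For $\xi\in W$ we have $p(Y_\xi)=q(Y_\xi)=0$. By~\eqref{key} and Lemma~\ref{steklov}(ii),
\begin{equation}\label{upper}
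S(\xi,\xi)=S_E(Y_\xi,Y_\xi)\geqslant0.
\end{equation}
Every 6-dimensional subspace of $\Gamma(N\Sigma)$ contains a non-zero element of $W$, so $\Ind(\Sigma)\leqslant5$. The theorem is proved.\qed

\begin{remark}
The existence of five quadrics can be seen without writing them down. The polynomials of degree at most 2 on $\mathbb R^4$ without constant term form a space of dimension 14. On the boundary curve they become trigonometric polynomials of degree at most 4, which form a space of dimension 9.
\end{remark}

\subsection{Proof of Corollary~\ref{nullity}}\label{nul}
Let $A$ be skew-symmetric. Then $Au$ is admissible and $p(Au)=q(Au)=0$. Polarizing~\eqref{key} and using Lemma~\ref{steklov}(i), we see that $(Au)^\perp$ lies in the kernel of $S$.

Conversely, let $\xi$ lie in the kernel. Since $V\cap W=0$ and $W$ has codimension at most 5, we can write $\xi=\xi'+\xi''$ with $\xi'\in V$ and $\xi''\in W$. Then $S(\xi',\xi')=S(\xi'',\xi'')\geqslant0$, so $\xi'=0$ and $\xi\in W$. By~\eqref{upper} and Lemma~\ref{steklov}(ii), $Y_\xi=Au$ for some matrix $A$.

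The quadratic form of $A$ is a combination of $|z|^2$, $|w|^2$ and the real and imaginary parts of $\bar zw$, $z^2$, $zw$, $w^2$. It vanishes on the boundary curve, where the last four monomials have frequencies $1,2,3,4$. So the symmetric part of $A$ is $c\diag(2,2,-1,-1)$ for some $c\in\mathbb R$. Now~\eqref{twelve} gives $12c=p(Y_\xi)=0$. Thus $A$ is skew-symmetric and $\xi=(Au)^\perp$.

Finally, suppose that $A$ is skew-symmetric and $Au=au_t+bu_\theta$ is tangent. By~\eqref{CR}, $a+ib$ is a holomorphic function of $t+i\theta$, and $a|_{\partial C}=0$ by admissibility. Hence $a=0$ and $b$ is constant. Since $u_\theta=(iz,2iw)$ is itself a rotation field and the image of $u$ spans $\mathbb R^4$, such matrices form a line in $\mathfrak{so}(4)$. Therefore $\Nul(\Sigma)=6-1=5$.\qed

\end{document}
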